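# The critical Moser–Trudinger inequality for arbitrary Liouville systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jost and Wang determined when the energy of the $SU(N+1)$ Toda system on a closed surface is bounded below. We solve the same problem for every positive semidefinite coupling matrix, with entries of any sign and with conical weights. This includes the borderline case left open by Battaglia. The result follows from a necessary and sufficient condition for the logarithmic Hardy–Littlewood–Sobolev (HLS) inequality for systems, valid in every dimension, for every bounded symmetric coupling, and for finitely or infinitely many components. The same condition decides the extremal Trudinger–Moser inequality for vortices with distributed intensities, which turns out to be false in general.

## 1. Known results and new results

Let $\Sigma$ be a closed connected surface of area $1$, and let $S\subset\Sigma$ be finite. Let $A=(a_{ij})$ be a symmetric $N\times N$ matrix and let $M_1,\dots,M_N>0$. Take measurable weights
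$$h_i\asymp\prod_{p\in S}d(\cdot,p)^{2\alpha_p(i)},\qquad \alpha_p(i)>-1,$$
where $\asymp$ means that the ratio lies between two positive constants. Put $\alpha_x=0$ for $x\notin S$. On $H^1(\Sigma)^N$ consider
$$\Phi_M(u)=\frac12\sum_{i,j}\int_\Sigma a_{ij}(\nabla u_i\cdot\nabla u_j+2M_iu_j)-\sum_iM_i\log\int_\Sigma h_i\exp\Big(\sum_ja_{ij}u_j\Big).$$
For nonempty $I\subset\{1,\dots,N\}$ and $x\in\Sigma$ set
$$\Lambda_{I,x}=8\pi\sum_{i\in I}(1+\alpha_x(i))M_i-\sum_{i,j\in I}a_{ij}M_iM_j .$$

### Previous results

* Jost and Wang [JW] proved that for the Cartan matrix of $SU(N+1)$ and $h_i=1$, $\Phi_M$ is bounded below if and only if all $M_i\le4\pi$.
* For matrices with nonnegative entries and $S=\emptyset$, the subcritical inequality is due to Chipot–Shafrir–Wolansky [CSW] and Wang [W]. Shafrir and Wolansky [SW1, SW2] settled the critical case, in the dual logarithmic HLS form. Their results also cover nonnegative diagonal blocks coupled by nonpositive entries, where the repulsive terms can be discarded.
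* Battaglia and Malchiodi [BM] treated the singular $SU(3)$ Toda system. For any positive definite $A$, Battaglia [B] proved that $\Phi_M$ is bounded below if $\min\Lambda_{I,x}>0$ and unbounded below if $\min\Lambda_{I,x}<0$. When $\min\Lambda_{I,x}=0$, he proved boundedness provided $a_{ij}\le0$ for all $i\ne j$. He left the general borderline case open.

Our first theorem closes that case.

**Theorem A.** *Let $A$ be any positive semidefinite matrix. Then $\Phi_M$ is bounded below if and only if $\Lambda_{I,x}\ge0$ for all $I$ and $x$.*

This is new even without weights. For example, let $w=(1,-1,1)^T$, $A=4\,\mathrm{Id}-ww^T$, $M_i=2\pi$ and $S=\emptyset$. Then $\Lambda_{I,x}=4\pi^2(\sum_{i\in I}w_i)^2$ has minimum $0$. The negative entries cannot be discarded, since replacing them by $0$ makes $\Lambda_{\{1,2,3\},x}$ negative.

### The general criterion

Let $X$ be a closed connected Riemannian manifold of dimension $n\ge1$, let $S\subset X$ be finite, and put
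$$\kappa(x,y)=n\log\frac1{d(x,y)}.$$
The components are now indexed by a measure space $(\Omega,m)$ of total mass $M\in(0,\infty)$. Let $b:\Omega^2\to\mathbb R$ be bounded, measurable and symmetric. Let $\alpha_p:\Omega\to\mathbb R$, for $p\in S$, be bounded and measurable, and put $\alpha_x=0$ for $x\notin S$. No sign or definiteness is assumed.

Call a measurable $f=f_\omega(x)\ge0$ on $\Omega\times X$ *admissible* if $\int_Xf_\omega=1$ for each $\omega$ and $\iint f\log^+f<\infty$. Define
$$
\begin{aligned}
\Psi(f)={}&\int_\Omega\!\int_X f_\omega(x)\Big(\log f_\omega(x)+\sum_{p\in S}\alpha_p(\omega)\kappa(x,p)\Big)dx\,dm(\omega)\\
&-\iint_{\Omega^2} b(\omega,\omega')\iint_{X^2}\kappa(x,y)f_\omega(x)f_{\omega'}(y)\,dx\,dy\,dm(\omega)\,dm(\omega').
\end{aligned}
$$
Young's inequality $f|\kappa|/2\le f\log f-f+e^{|\kappa|/2}$ gives
$$\sup_y\int_\Omega\!\int_X|\kappa(x,y)|f_\omega(x)\,dx\,dm<\infty, \tag{1}$$
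so all the integrals converge absolutely. A bounded change of $\kappa$ changes $\Psi$ by $O(1)$, uniformly in $f$.

Let $\mathcal Q$ be the set of measurable $s:\Omega\to[0,1]$, modulo null sets. Write
$$\|s\|=\int|s|\,dm,\qquad B(s)=\iint b(\omega,\omega')s(\omega)s(\omega')\,dm\,dm,$$
$$\Lambda_x(s)=\int(1+\alpha_x)s\,dm-B(s).$$
There are at most $|S|+1$ different functions $\Lambda_x$. An *increasing path* is an order-preserving map $\gamma:[0,M]\to\mathcal Q$ with $\|\gamma(t)\|=t$. If $\Lambda_x\ge0$ on $\mathcal Q$, define
$$W_x=\sup_\gamma\int_0^M\log^+\frac1{\Lambda_x(\gamma(t))}\,dt\in[0,\infty],$$
where the supremum is over increasing paths.

**Theorem B.** *$\Psi$ is bounded below if and only if, for every $x\in X$,*
$$\Lambda_x\ge0\ \text{ on }\mathcal Q\qquad\text{and}\qquad W_x<\infty. \tag{2}$$
*More precisely, if all $\Lambda_x\ge0$ and $W=\max_xW_x$, then*
$$-C(1+W)\le\inf\Psi\le C-\tfrac14W. \tag{3}$$
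*The constant $C$ depends only on $X,S,M$ and bounds for $|b|$ and $|\alpha_p|$. The same statements hold if only bounded admissible $f$ are allowed.*

For finitely many components the criterion is algebraic.

**Theorem C.** *Let $\Omega=\{1,\dots,N\}$ with $m(\{i\})=M_i>0$, and let $(b_{ij})$ be any real symmetric matrix. Then $\Psi$ is bounded below if and only if each $\Lambda_x$ is nonnegative on $[0,1]^N$ and does not vanish identically on any segment $[s,s']\subset[0,1]^N$ with $s\le s'$ coordinatewise and $s\neq s'$.*

*If all $b_{ii}\ge0$, this is equivalent to*
$$\Lambda_x(1_I)\ge0\quad\text{and}\quad b_{ii}+\Lambda_x(1_I)+\Lambda_x(1_{I\setminus\{i\}})>0\qquad\text{for all }x,\ I,\ i\in I. \tag{4}$$

When all $b_{ij}\ge0$ and $S=\emptyset$, (4) is the condition of Shafrir and Wolansky.

With negative diagonal entries, the direction of the zero set matters. Take $M_i=1$, $S=\emptyset$ and
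$$\Lambda(s)=(1-s_3)(s_1+s_2+s_3)+L(s)^2.$$
For both $L=s_1-s_2$ and $L=s_1+s_2-s_3$, the zero set consists of the origin and a diagonal of the face $s_3=1$. By Theorem C, $\Psi$ is unbounded below in the first case and bounded below in the second.

### Infinitely many components

For a probability measure $P$ on $[-1,1]$ and $\lambda>0$, let
$$J_\lambda(v)=\frac12\int_\Sigma|\nabla v|^2-\lambda\int\Big(\log\int_\Sigma e^{\xi v}\Big)P(d\xi),\qquad v\in H^1(\Sigma),\quad \int_\Sigma v=0.$$
Ricciardi and Suzuki [RS] computed the threshold $\bar\lambda$ for boundedness from below. Boundedness at $\lambda=\bar\lambda$ is known for finitely supported $P$ [SW1, ORS]. Following [STZ], Suzuki and Toyota [ST] recently proved it when $1\in\operatorname{supp}P\subset\{|\xi|>1/2\}$. They suggest that it may hold for every continuously distributed $P$.

Let $\xi^*:(0,1)\to[-1,1]$ be the nonincreasing function with distribution $P$. Put
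$$F_+(t)=\int_0^t\xi^*,\qquad F_-(t)=\int_{1-t}^1\xi^*,\qquad \ell_\pm(t)=8\pi t-\lambda F_\pm(t)^2 .$$

**Theorem D.** *$J_\lambda$ is bounded below if and only if, for both signs,*
$$\ell_\pm\ge0\ \text{ on }[0,1]\qquad\text{and}\qquad\int_0^1\log\ell_\pm(t)\,dt>-\infty.$$
*In particular, let $P$ have density $1/(18\xi^3)$ on $[\frac16,\frac13]$ and $3/8$ on $[\frac13,1]$. Then $\bar\lambda=72\pi$ and $\inf J_{\bar\lambda}=-\infty$.*

Corollary E, at the end of the paper, also settles a threshold case left open by Dolbeault, Frank and Jeanjean [DFJ].

### Method and conventions

We use neither blow-up analysis nor symmetrization. Since $\Psi$ is affine in the kernel, we may replace $\kappa$ by an average of dyadic kernels, whatever the signs of $b$. On the dyadic tree only boundedly many branches matter, and each gives a one-dimensional problem.

Averaging over dyadic grids is an idea of Garnett and Jones [GJ]. Partitions by balls of random radius are used in [CKR]. The duality in Section 7 is standard; see [SW1, RS].

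Replacing $(m,b)$ by $(m/M,Mb)$ divides $\Psi$ and $\Lambda_x$ by $M$, and replaces $W_x$ by $W_x/M+O(1)$. **In Sections 2–5 we therefore assume $M=1$.** There, $C$ and $O(1)$ depend only on the data listed in Theorem B. We write
$$q=2^n,\qquad\theta=\log q,\qquad\eta(t)=t\log(1/t),\qquad H(s)=\int\eta(s)\,dm,$$
with $\eta(0)=0$. Note that $0\le H\le1/e$ on $\mathcal Q$ and that $|B(s)|\le\|b\|_\infty\|s\|^2$.

## 2. The one-dimensional problem

Fix $x$ and write $\Lambda=\Lambda_x$. Since $\Lambda$ is quadratic,
$$\Lambda((1-t)s+ts')=(1-t)\Lambda(s)+t\Lambda(s')+t(1-t)B(s-s'). \tag{5}$$

A *chain* is a finite sequence $\mathbf s=(s_0\ge s_1\ge\dots\ge s_l)$ in $\mathcal Q$. It is *complete* if $s_0=1$ and $s_l=0$. Its energy is
$$E_x(\mathbf s)=\sum_{k=0}^{l-1}\big[\theta\Lambda(s_k)-H(s_k-s_{k+1})\big].$$

**Lemma 1.** *If $\Lambda\ge0$ on $\mathcal Q$, then $E_x(\mathbf s)\ge-W_x-C$ for every chain.*

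*Proof.* Put
$$\delta_k=\|s_k-s_{k+1}\|,\qquad w_k=\Lambda(s_k)+\Lambda(s_{k+1})+(1+\|b\|_\infty)\delta_k^2.$$
Then $\sum\delta_k\le1$. By (5), $\Lambda\le w_k$ on the segment $[s_{k+1},s_k]$. The polygon through $0,s_l,\dots,s_0,1$, parametrized by the norm, is an increasing path that spends time $\delta_k$ on this segment. Hence
$$\sum_{k:\,\delta_k>0}\delta_k\log^+(1/w_k)\le W_x.$$

If $\delta_k>0$, Jensen's inequality and $\log y\le y$ give
$$H(s_k-s_{k+1})\le\eta(\delta_k)=\delta_k\log\frac{\theta w_k}{2\delta_k}+\delta_k\log\frac{2}{\theta w_k}\le\frac\theta2w_k+C\delta_k+\delta_k\log^+\frac1{w_k}.$$
If $\delta_k=0$, the left side vanishes. Now sum over $k$ and use $\frac\theta2\sum_{k<l}w_k\le\theta\sum_{k<l}\Lambda(s_k)+C$. ∎

**Lemma 2.** *The infimum of $E_x$ over complete chains is $-\infty$ if $\Lambda$ takes a negative value on $\mathcal Q$. Otherwise it is at most $C-W_x/4$.*

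*Proof.* If $\Lambda(s)<0$, use the chains $(1,s,s,\dots,s,0)$.

Suppose $\Lambda\ge0$, and choose a constant $K\ge1$ with $\Lambda\le K$ on $\mathcal Q$. Fix an increasing path $\gamma$ and an integer $L\geq1$. The function $\ell=\Lambda\circ\gamma$ is continuous, because $\|\gamma(t)-\gamma(t')\|=|t-t'|$. So the sets
$$Z_j=\{t:\ell(t)\le K4^{-j}\}$$
are closed and decreasing, with $Z_0=[0,1]$.

We partition $[0,1]$ as follows. At stage $0$ the only *active* interval is $[0,1]$. At stage $j<L$, bisect each active interval $U$. In each closed half take the convex hull of the points of $Z_{j+1}$ in that half, if there are any. These hulls are the active intervals of stage $j+1$. The rest of $U$ consists of at most three intervals, whose closures we call *final of level $j$*. The active intervals of stage $L$ are final of level $L$.

Discard final intervals of length zero. The others cover $[0,1]$, have disjoint interiors, and satisfy:

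* There are at most $3\cdot2^j$ of level $j$.
* Those of level $j$ have length at most $2^{-j}$ and both endpoints in $Z_j$.
* In the interior of one of level $j<L$, we have $\ell>4^{-j-1}$.

Consequently, for almost every $t$, the level $j(t)$ of the interval containing $t$ satisfies
$$j(t)\log4\ge\min\{\log^+(1/\ell(t)),\,L\log4\}-\log4. \tag{6}$$

For each final interval $[t,t']$ of level $j$, divide the straight segment from $\gamma(t')$ to $\gamma(t)$ into $\nu_j=\lceil2^{j/2}\rceil$ equal steps. Concatenating these gives a complete chain $\mathbf s$. By (5), $\Lambda\le C4^{-j}$ on a segment of level $j$. Hence
$$\sum_k\Lambda(s_k)\le C\sum_{j\ge0}2^j\nu_j4^{-j}\le C.$$
With $u=\gamma(t')-\gamma(t)$, the same segment contributes to $\sum_kH(s_k-s_{k+1})$ the amount
$$\nu_jH(u/\nu_j)=H(u)+\|u\|\log\nu_j\ge\tfrac14(t'-t)\,j\log4.$$
By (6),
$$E_x(\mathbf s)\le C-\frac14\int_0^1\min\{\log^+(1/\ell),\,L\log4\}\,dt.$$
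Let $L\to\infty$, and then optimize over $\gamma$. ∎

## 3. Test densities

**Lemma 3.** *Fix $x_0\in X$. For every complete chain $\mathbf s$ there is a bounded admissible $f$ with $\Psi(f)=E_{x_0}(\mathbf s)+O(1)$, uniformly in $\mathbf s$.*

*Proof.* Choose a small $r$ so that the ball of radius $2r$ about $x_0$ contains no point of $S\setminus\{x_0\}$. Set
$$A_k=\{x:2^{-k-1}r\le d(x,x_0)<2^{-k}r\},\qquad\Delta_k=s_k-s_{k+1},$$
$$f_\omega=\sum_{k<l}\Delta_k(\omega)\frac{1_{A_k}}{|A_k|}.$$
We have $\log(1/|A_k|)=\theta k+O(1)$. On $A_k$ we have $\kappa(\cdot,x_0)=\theta k+O(1)$, and $\kappa(\cdot,p)=O(1)$ for $p\in S\setminus\{x_0\}$.

The average of $\kappa$ over $A_j\times A_k$ is $\theta\min(j,k)+O(1)$. To see this, let $j\le k$, $y\in A_k$ and $R=2^{1-j}r$. The set $A_j$ lies in the ball of radius $R$ about $y$ and has volume comparable to $R^n$. So the average of $\log(R/d(\cdot,y))$ over $A_j$ lies in $[0,C]$.

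Since $s_k=\sum_{j\ge k}\Delta_j$, we have
$$\sum_kk\Delta_k=\sum_{k\ge1}s_k,\qquad\sum_{j,k}\min(j,k)\Delta_j(\omega)\Delta_k(\omega')=\sum_{k\ge1}s_k(\omega)s_k(\omega').$$
The errors add up to $O(1)$ because $\sum_k\Delta_k=1$. Therefore
$$\Psi(f)=\theta\sum_{k\ge1}\Lambda_{x_0}(s_k)-\sum_kH(\Delta_k)+O(1)=E_{x_0}(\mathbf s)+O(1).\qquad∎$$

Apply Lemmas 2 and 3 at the points of $S$ and at one fixed point outside $S$. This proves the necessity of (2) and the upper bound in (3), using only bounded densities.

It remains to prove the lower bound in (3). **In Sections 4 and 5 we assume (2).**

## 4. The dyadic inequality

Let $\mathcal D_L$ be the family of half-open dyadic subcubes of $[0,1)^n$ of generations $0,\dots,L-1$. Define
$$\kappa_L(y,y')=\theta\cdot\#\{Q\in\mathcal D_L:\ y,y'\in Q\}.$$
Let $y_p\in[0,1)^n$, $p\in S$, be *marked points* with mutual distances at least $c_0>0$. Let $\Psi_L$ be the functional obtained from $\Psi$ on replacing $X,\kappa,p$ by $[0,1)^n,\kappa_L,y_p$.

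**Proposition 4.** *For every admissible $g$, we have $\Psi_L(g)\ge-C(1+W)$. The constant is independent of $L$, and depends on the marked points only through $c_0$.*

*Proof.* **Step 1: decomposition over cubes.** Put $s_Q(\omega)=\int_Qg_\omega$ and $t_Q=\|s_Q\|$. Write $R\prec Q$ if $R$ is one of the $q$ children of $Q$. Define
$$D_Q=\int\sum_{R\prec Q}s_R\log\frac{qs_R}{s_Q}\,dm=\theta t_Q+H(s_Q)-\sum_{R\prec Q}H(s_R), \tag{7}$$
where terms with $s_R=0$ are zero. By convexity, $D_Q\ge0$. Telescoping, and then applying Jensen's inequality on each cube of generation $L$, gives
$$\sum_{Q\in\mathcal D_L}D_Q=\int\sum_{R\text{ of generation }L}s_R\log\frac{s_R}{|R|}\,dm\le\iint g\log g.$$
Hence $\Psi_L(g)\ge\sum_{Q\in\mathcal D_L}e_Q$, where
$$e_Q=D_Q+\theta\sum_{p:\,y_p\in Q}\int\alpha_ps_Q\,dm-\theta B(s_Q).$$

Let $\delta=(1+4\theta\|b\|_\infty)^{-1}$. Call $Q\in\mathcal D_L$ *heavy* if $t_Q\ge\delta$ or $Q$ contains a marked point. Call it *light* otherwise.

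**Step 2: light cubes.** Put $V_Q=t_Q^2-\sum_{R\prec Q}t_R^2\ge0$. By telescoping, $\sum_{Q\in\mathcal D_L}V_Q\le1$.

Suppose $t_Q>0$. We apply Jensen's inequality to the jointly convex function $(u,v)\mapsto u\log(u/v)$. We then use Pinsker's inequality $\sum\mu_i\log(\mu_i/\mu_i')\ge\frac12(\sum|\mu_i-\mu'_i|)^2$ for probability vectors. This gives
$$D_Q\ge\sum_{R\prec Q}t_R\log\frac{qt_R}{t_Q}\ge\frac1{2t_Q}\sum_{R\prec Q}\Big(t_R-\frac{t_Q}q\Big)^2=\frac{(1-1/q)t_Q^2-V_Q}{2t_Q}.$$
Since $q\ge2$, we get $t_Q^2\le4t_QD_Q+2V_Q$. This also holds when $t_Q=0$. For a light cube it follows that
$$e_Q\ge D_Q-\theta\|b\|_\infty(4\delta D_Q+2V_Q)\ge-2\theta\|b\|_\infty V_Q.$$
So the light cubes contribute at least $-2\theta\|b\|_\infty$ in total.

**Step 3: the heavy cubes form boundedly many strings.** A *string* is a sequence of cubes, each a child of the previous one.

Every ancestor of a heavy cube is heavy. The minimal heavy cubes are disjoint, so there are at most $\delta^{-1}+|S|$ of them. Enumerate them, and assign each heavy cube to the first minimal heavy cube that it contains. The cubes assigned to a given minimal cube form a string.

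A cube containing two marked points has diameter at least $c_0$. There are at most $C$ such cubes, and each has $e_Q\ge-C$. Remove them. Then cut each string at the place, if any, where its cubes cease to contain a marked point.

We obtain at most $2(\delta^{-1}+|S|)$ strings. In each of them, either all cubes contain the same single marked point $y_p$, or no cube contains a marked point. Put $x=p$ in the first case, and take any $x\notin S$ in the second.

**Step 4: one string.** Let the string be $Q_0\supset\dots\supset Q_{l-1}$. Let $Q_l$ be any child of $Q_{l-1}$, and put $s_k=s_{Q_k}$. This is a chain $\mathbf s$.

The functions $s_R$, for the $q-1$ children $R\ne Q_{k+1}$ of $Q_k$, add up to $s_k-s_{k+1}$. By concavity of $\eta$,
$$\sum_{R\prec Q_k,\ R\ne Q_{k+1}}H(s_R)\le H(s_k-s_{k+1})+\theta\|s_k-s_{k+1}\|.$$
Together with (7), this yields
$$e_{Q_k}\ge\theta\Lambda_x(s_k)-H(s_k-s_{k+1})+H(s_k)-H(s_{k+1})-\theta\|s_k-s_{k+1}\|.$$
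Summing over $k$ and applying Lemma 1,
$$\sum_{k<l}e_{Q_k}\ge E_x(\mathbf s)-1/e-\theta\ge-W-C.$$
Adding the contributions of all strings, the removed cubes and the light cubes proves the proposition. ∎

## 5. From cubes to manifolds

Write $\kappa_\infty=\lim_{L\to\infty}\kappa_L$.

**Lemma 5.** *There is a random Borel injection $\phi:X\to[0,1)^n$ with the following properties, where all constants depend only on $X$.*

1. *On each piece of a finite Borel partition of $X$, $\phi$ is the restriction of a smooth chart with Jacobian between $C^{-1}$ and $C$.*
2. *$|\phi(x)-\phi(y)|\ge C^{-1}d(x,y)$ for all $x,y$.*
3. *$\mathbb E\,\kappa_\infty(\phi(x),\phi(y))=\kappa(x,y)+O(1)$, uniformly for $x\ne y$.*

*Proof.* Fix $r$ with $3r$ less than the injectivity radius. Cover $X$ by finitely many open balls of radius $r$, with centres $x_1,x_2,\dots$. Composing normal coordinates with dilations and translations gives smooth bi-Lipschitz charts
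$$\phi_j:\{x:d(x,x_j)\le2r\}\to[0,\tfrac12)^n$$
with pairwise disjoint compact images.

Choose $\tau\in[r,2r]$ and $z\in[0,\frac12)^n$ uniformly and independently. Let $j(x)$ be the least $j$ with $d(x,x_j)<\tau$, and set
$$\phi(x)=\phi_{j(x)}(x)+z.$$
Properties 1 and 2 are immediate.

Let $u\ne v$ lie in $[0,\frac12)^n$, and let $k\ge1$. The shift $z$ is uniform modulo $2^{-k}\mathbb Z^n$. So $u+z$ and $v+z$ lie in the same cube of generation $k$ with probability $\prod_i(1-2^k|u_i-v_i|)_+$. This is $0$ if $2^k|u-v|_\infty\ge1$. Otherwise it lies between $1-n2^k|u-v|_\infty$ and $1$. Summing over $k$ gives
$$\mathbb E_z\,\kappa_\infty(u+z,v+z)=n\log\frac1{|u-v|}+O(1).$$

Thus $\mathbb E_z\,\kappa_\infty(\phi(x),\phi(y))$ equals $\kappa(x,y)+O(1)$ if $j(x)=j(y)$, and equals $O(1)$ otherwise. In the second case $\tau$ lies between $d(x,x_j)$ and $d(y,x_j)$ for some $j$. That event has probability at most $Cd(x,y)$. Since $d(x,y)\kappa(x,y)$ is bounded, property 3 follows. ∎

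**End of the proof of Theorem B.** Let $f$ be admissible, and let $g_\omega$ be the density of the image of $f_\omega\,dx$ under $\phi$. By property 1, $g$ is admissible and
$$\iint g\log g=\iint f\log f+O(1).$$
By property 2, the points $y_p=\phi(p)$ are separated uniformly in $\phi$.

Write $\Psi[K]$ for the functional $\Psi$ with $\kappa$ replaced by a kernel $K$. Proposition 4 gives
$$\Psi\big[\kappa_L(\phi(\cdot),\phi(\cdot))\big](f)\ge-C(1+W)$$
for every $\phi$ and $L$. Since $\Psi[K]$ is affine in $K$, the same bound holds for
$$K_L(x,y)=\mathbb E\,\kappa_L(\phi(x),\phi(y)).$$
By property 3, the nonnegative kernels $K_L$ increase to a kernel of the form $\kappa+O(1)$. By (1) and dominated convergence, $\Psi(f)\ge-C(1+W)$. ∎

## 6. Proof of Theorem C

Fix $x$, and suppose that $\Lambda=\Lambda_x\ge0$ on $[0,1]^N$. Let $Z$ be its zero set in the cube; it contains $0$. Call a segment $[s,s']$ *increasing* if $s\le s'$ and $s\ne s'$. By Theorem B, we must show that $W_x<\infty$ exactly when $Z$ contains no increasing segment.

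If $Z$ contains an increasing segment $[s,s']$, the polygon through $0,s,s',1$ shows that $W_x=\infty$.

Suppose it contains none. Partition the cube into its relatively open faces $F$, including the vertices and the interior.

Each set $Z\cap F$ is convex. Indeed, on the line through two of its points, $\Lambda$ is a polynomial of degree at most two. Both points are zeros and local minima of this polynomial, so it vanishes identically.

Suppose $Z\cap F\neq\emptyset$, and let $V$ be the linear space parallel to its affine hull. Then $V$ contains no nonzero vector $v\ge0$. Otherwise, moving in the direction $v$ from a relative interior point of $Z\cap F$ would give an increasing segment in $Z$. By compactness there is $c>0$ such that
$$\operatorname{dist}(v,V)\ge c\|v\|\qquad\text{for all }v\ge0,$$
where distances are taken in the norm $\|\cdot\|$.

Let $\gamma$ be an increasing path. If $\gamma(t)$ and $\gamma(t')$ both lie within $\varepsilon$ of $Z\cap F$, then $c|t-t'|\le2\varepsilon$. There are finitely many faces, so
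$$\big|\{t:\operatorname{dist}(\gamma(t),Z)\le\varepsilon\}\big|\le C\varepsilon,$$
with $C$ independent of $\gamma$ and $\varepsilon$.

We now use the Łojasiewicz inequality [BCR, Corollary 2.6.7]. It states that if $f,g$ are continuous semialgebraic functions on a compact semialgebraic set and $f^{-1}(0)\subset g^{-1}(0)$, then $|g|^k\le C|f|$ for some $k\geq1$ and $C$. In our case it gives $\operatorname{dist}(s,Z)^k\le C\Lambda(s)$ on the cube. Therefore
$$\int_0^M\log^+\frac1{\Lambda(\gamma(t))}\,dt=\int_0^\infty\big|\{t:\Lambda(\gamma(t))<e^{-y}\}\big|\,dy\le C\int_0^\infty e^{-y/k}\,dy,$$
uniformly in $\gamma$. So $W_x<\infty$, which proves the first assertion.

Now suppose all $b_{ii}\ge0$, with no assumption on the sign of $\Lambda$. Multilinear interpolation from the vertices gives the identity
$$\Lambda(s)=\sum_I\Lambda(1_I)\prod_{i\in I}s_i\prod_{i\notin I}(1-s_i)+\sum_ib_{ii}M_i^2s_i(1-s_i).$$
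Hence $\Lambda\ge0$ on the cube if and only if all $\Lambda(1_I)\ge0$. Assume this holds.

If $\Lambda(s)=0$ and $0<s_i<1$, the identity forces
$$b_{ii}=\Lambda(1_I)=\Lambda(1_{I\setminus\{i\}})=0\qquad\text{for }I=\{j:s_j>0\}.$$
So under (4), $Z$ consists of vertices and contains no segment. Conversely, if these three numbers vanish for some $I$ and $i\in I$, then $\Lambda$ vanishes on the increasing edge $[1_{I\setminus\{i\}},1_I]$. ∎

## 7. Moser–Trudinger inequalities

Let $X=\Sigma$, and let $\xi:\Omega\to\mathbb R^k$ be bounded and measurable. Assume $\inf_\omega\alpha_p(\omega)>-1$ for each $p\in S$. Let $h_\omega(x)$ be jointly measurable, with $h_\omega\asymp\prod_pd(\cdot,p)^{2\alpha_p(\omega)}$ uniformly in $\omega$. For $v\in H^1(\Sigma;\mathbb R^k)$ of mean zero, put
$$J(v)=\frac12\int_\Sigma|\nabla v|^2-\int_\Omega\Big(\log\int_\Sigma h_\omega e^{\xi(\omega)\cdot v}\Big)dm(\omega).$$

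**Lemma 6.** *$J$ is bounded below if and only if (2) holds for $b(\omega,\omega')=\xi(\omega)\cdot\xi(\omega')/(8\pi)$.*

*Proof.* We use two classical facts [Au]. The Green function of $-\Delta$ satisfies $G=\kappa/(4\pi)+O(1)$. Also, $e^{c|v|}\in L^1(\Sigma)$ for all $v\in H^1(\Sigma)$ and $c>0$.

Let $\mathcal A$ be the set of admissible $f$ with $\sup_\omega\|f_\omega\|_{L^{1+\varepsilon}}<\infty$ for some $\varepsilon>0$. For $f\in\mathcal A$ put $F=\int\xi(\omega)f_\omega\,dm\in L^{1+\varepsilon}$, and define
$$\mathcal L(v,f)=\frac12\int_\Sigma|\nabla v|^2-\int_\Sigma F\cdot v+\int_\Omega\!\int_\Sigma f\log\frac fh .$$

For fixed $f$, the minimum over $v$ is attained at the Green potential of $F$. It equals
$$\iint f\log\frac fh-\frac12\iint G(x,y)F(x)\cdot F(y)\,dx\,dy=\Psi(f)+O(1).$$

For fixed $v$, Jensen's inequality gives $\mathcal L(v,f)\ge J(v)$, with equality at
$$f_\omega=\frac{h_\omega e^{\xi(\omega)\cdot v}}{\int_\Sigma h_\omega e^{\xi(\omega)\cdot v}}.$$
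This $f$ belongs to $\mathcal A$. Indeed, the numerators are uniformly bounded in some $L^{1+\varepsilon}$ by Hölder's inequality. The denominators are at least $\exp\int\log h_\omega\ge c>0$ by Jensen's inequality.

Thus $\inf J$ and $\inf_{\mathcal A}\Psi$ are either both finite or both $-\infty$. Since $\mathcal A$ contains all bounded admissible densities, Theorem B applies. ∎

**Proof of Theorem A.** Write $a_{ij}=\xi_i\cdot\xi_j$ with vectors $\xi_i$ spanning $\mathbb R^k$. Take $\Omega=\{1,\dots,N\}$ and $m(\{i\})=M_i$. The map
$$u\mapsto v=\sum_j\Big(u_j-\int_\Sigma u_j\Big)\xi_j$$
is onto the mean-zero functions in $H^1(\Sigma;\mathbb R^k)$, and $\Phi_M(u)=J(v)$.

By Lemma 6 and Theorems B and C, $\Phi_M$ is bounded below if and only if (4) holds for $b=A/(8\pi)$. Here $8\pi\Lambda_x(1_I)=\Lambda_{I,x}$.

It remains to check that the first condition in (4), for all $I$, implies the second. This is clear if $a_{ii}>0$. If $a_{ii}=0$, then row $i$ of $A$ vanishes by semidefiniteness. In that case
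$$\Lambda_x(1_I)=\Lambda_x(1_{I\setminus\{i\}})+(1+\alpha_x(i))M_i>0.\qquad∎$$

**Proof of Theorem D.** Apply Lemma 6 with $\Omega=[-1,1]$, $m=\lambda P$, $\xi$ the identity, $S=\emptyset$ and $h=1$. For $s\in\mathcal Q$ with $\int s\,dP=t$,
$$\Lambda(s)=\frac\lambda{8\pi}\Big[8\pi t-\lambda\Big(\int\xi s\,dP\Big)^2\Big].$$

Among such $s$, the integral $\int\xi s\,dP$ is largest at
$$s_t^+=1_{\{\xi>c\}}+\vartheta1_{\{\xi=c\}},$$
where $c$ and $\vartheta\in[0,1]$ are chosen so that $\int s_t^+dP=t$. This follows by integrating $(\xi-c)(s_t^+-s)\ge0$. The largest value is $F_+(t)$. Likewise the smallest value is $F_-(t)$, attained at the analogous function $s_t^-$ filled from the left.

Both families $s_t^\pm$ are increasing paths in the parameter $\lambda t$, and
$$\Lambda(s_t^\pm)=\frac\lambda{8\pi}\ell_\pm(t),\qquad\Lambda(s)\ge\frac\lambda{8\pi}\min\{\ell_+(t),\ell_-(t)\}.$$
The equality shows that (2) implies the stated conditions. The inequality gives the converse, because
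$$\log^+\frac1{\min(\ell_+,\ell_-)}\le\log^+\frac1{\ell_+}+\log^+\frac1{\ell_-}.$$

In the example, $\xi^*(t)=1-\frac83t$ for $t\le\frac14$, and $\xi^*(t)=1/(6\sqrt t)$ for $t\ge\frac14$. Hence $0\le F_-\le F_+$, and
$$\frac{F_+(t)^2}t=\begin{cases}t(1-\frac43t)^2,&0<t\le\frac14,\\[2pt] \frac19,&\frac14\le t\le1.\end{cases}$$
The first expression increases to $1/9$ on $(0,\frac14]$. For $\lambda<72\pi$ we therefore have $\ell_\pm\ge(8\pi-\lambda/9)t$, and $J_\lambda$ is bounded below. For $\lambda\ge72\pi$ we have $\ell_+\le0$ on $[\frac14,1]$, and $\inf J_\lambda=-\infty$. ∎

Theorem D also gives new positive cases. If $P$ is uniform on $[0,1]$, then $F_+=t-t^2/2$, $F_-=t^2/2$ and $\bar\lambda=27\pi$. The functions $\ell_\pm$ are nonzero polynomials, so $J_{\bar\lambda}$ is bounded below.

### A scalar consequence

For probability densities $\rho$ on $\mathbb R^2$ with $\rho\log\rho$ and $\rho\log(1+|x|^2)$ integrable, let
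$$\mathcal F_{\mathsf a,\mathsf b}[\rho]=\int\rho\log\rho+\mathsf a\int\rho\log(1+|x|^2)-\mathsf b\iint\rho(x)\rho(y)\log|x-y|\,dx\,dy.$$
Dolbeault, Frank and Jeanjean [DFJ] decided whether this is bounded below for all parameters except $\mathsf b=\mathsf a-1>0$.

**Corollary E.** *If $\mathsf b=\mathsf a-1>0$, then $\mathcal F_{\mathsf a,\mathsf b}$ is bounded below.*

*Proof.* Let $x\mapsto\hat x\in\mathbb S^2$ be inverse stereographic projection with pole $p$. Write $\rho(x)=4(1+|x|^2)^{-2}f(\hat x)$, so that $f$ is an admissible density on $\mathbb S^2$. The formula for chordal distance gives
$$\log(1+|x|^2)=\kappa(\hat x,p)+O(1),$$
$$2\log|x-y|=\kappa(\hat x,p)+\kappa(\hat y,p)-\kappa(\hat x,\hat y)+O(1).$$
Hence $\mathcal F_{\mathsf a,\mathsf b}[\rho]=\Psi(f)+O(1)$, for one component of mass $1$ with $b=-\mathsf b/2$ and $\alpha_p=\mathsf a-\mathsf b-2=-1$.

Then $\Lambda_p(s)=\mathsf bs^2/2$, and $\Lambda_x(s)=s+\mathsf bs^2/2$ for $x\ne p$. Both are nonnegative on $[0,1]$ and vanish only at $0$. Theorem C applies. ∎
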